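\documentclass[amsmath,amssymb,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ham}{{\cal H}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\ind}{{\bf 1}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{An exact Crooks theorem and the failure of the crossing rule in the $T=0$ Random Field Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an exact Crooks theorem for the $T=0$ Random Field Ising Model with single-spin flip dynamics, with the quenched disorder in the role of the bath. It holds on every ferromagnetic graph and at every disorder strength, including the critical one. The proof reflects the random fields inside each avalanche. This map preserves volume, reverses the trajectory and changes the energy by exactly the work. As a consequence, the distribution of the equilibrium energy change is an explicit reweighting of metastable sweeps. We also disprove the hypothesis, supported by simulations far from criticality, that the forward and reverse work histograms cross at the mean equilibrium energy change. At strong disorder the crossing is displaced by a term of third order in the coupling, which we compute. At any disorder strength, for a very negative final field, the displacement is asymptotically half the distance between the two mean works.
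\end{abstract}

\maketitle

\section{Introduction}

In the Random Field Ising Model (RFIM) at $T=0$, one sample can be followed along two different paths as the applied field changes. It can be kept in its ground state, or it can be left to relax by single spin flips, which produces avalanches and hysteresis \cite{Sethna}. It is natural to ask what the second path reveals about the first.

For a system in contact with a bath, such questions are answered by the work theorems of Jarzynski \cite{Jarzynski} and Crooks \cite{Crooks}. The forward and reverse work distributions obey
\begin{equation}
\frac{P_F(W)}{P_R(-W)}=e^{\beta(W-\Delta F)} ,
\label{crooks}
\end{equation}
and so they cross at $W=\Delta F$. Illa, Huguet and Vives \cite{IHV} asked whether such a result survives at $T=0$ when the ensemble is that of the quenched disorder. They proposed that the two distributions cross at the mean change of the ground state energy. Their simulations supported this \emph{crossing rule} when the system does not behave collectively, and showed deviations near the equilibrium transition.

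A steady state fluctuation relation was later observed numerically for athermal particles driven over disorder \cite{Drocco}. Exact work relations are known for spin glasses, but they use a thermal bath \cite{Ohzeki}. For the $T=0$ RFIM the dissipation has been studied in detail and its mean computed on the Bethe lattice \cite{Ortin}. We know of no exact work theorem for this model, and of no proof or disproof of the crossing rule.

This paper supplies both. The obstacle to a work theorem is that an avalanche dissipates energy and cannot be retraced in the same sample. We show that it is retraced exactly in another sample, obtained from the first by an explicit reflection of the random fields. This gives a Crooks theorem (Sec.~\ref{sec:ft}), which takes precisely the form (\ref{crooks}) when the disorder density is locally flat. We then locate the crossing of the ordinary work histograms (Sec.~\ref{sec:hist}) for the two strategies of Ref.~\cite{IHV} (Secs.~\ref{sec:first} and \ref{sec:second}). The crossing rule turns out to be false even where correlations are short ranged.

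Several ingredients are borrowed. Deriving a work theorem from conservation of volume and energy is Jarzynski's argument \cite{Jarzynski}, and Crooks relations restricted to subsets of final states appear in Ref.~\cite{Junier}. Storing heat in auxiliary variables to obtain a reversible Ising dynamics goes back to Creutz \cite{Creutz}. The local spin reversal of a cluster was used to explain a memory effect in spin glass hysteresis \cite{Katzgraber}. Ensembles of metastable states are due to Edwards \cite{Edwards}, and these states were counted for the RFIM in Ref.~\cite{DRT}.

\section{Model}

We take $N$ spins $S_i=\pm1$ with symmetric couplings $J_{ij}\ge0$, $J_{ii}=0$, and
\begin{equation}
\Ham(h,S,H)=U(h,S)-HM,\qquad U=-\sum_{i<j}J_{ij}S_iS_j-\sum_ih_iS_i,\qquad M=\sum_iS_i .
\end{equation}
The fields $h_i$ are independent with density $\rho$. We also write $\rho(h)=\prod_i\rho(h_i)$, and $\langle\cdot\rangle$ for the disorder average. Section~\ref{sec:ft} allows any couplings. From Sec.~\ref{sec:hist} on, we use nearest neighbour couplings $J>0$ on a periodic hypercubic lattice with side $L$ and coordination number $z=2d$, and $\rho$ is a centred Gaussian of variance $\sigma^2$. Reference~\cite{IHV} has $d=3$ and $J=1$.

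The local field is
\begin{equation}
F_i(h,S,H)=h_i+H+\sum_jJ_{ij}S_j ,
\end{equation}
and $S$ is \emph{stable} if $S_iF_i>0$ for all $i$. Let $\Omega_H$ be the set of pairs $(h,S)$ with $S$ stable at $H$. Its volume element is Lebesgue measure in $h$ times counting measure in $S$. We let $\Omega_{-\infty}$ consist of all $h$, with every spin down.

In an ascending sweep, down spins are flipped whenever $F_i\ge0$, and $H$ is held fixed until no such spin remains. The spins flipped at one value of $H$ form an avalanche. Descending sweeps are defined symmetrically.

We use three standard facts. An avalanche does not depend on the order of the flips \cite{DSS}. For almost every $h$, the ground state $G(H)$ is unique except at finitely many fields and is nondecreasing in $H$ \cite{Liu}. Finally, by the no-passing rule \cite{Sethna}, a sweep started in a ground state stays below $G(H)$ when ascending and above it when descending.

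There are two definitions of work,
\begin{equation}
W=\int H\,dM,\qquad \Wt=-\int M\,dH=W-\Delta(HM).
\end{equation}
Along the ground state path they equal $\Delta U$ and $\Delta\Ham$. Our $\Wt$ is the $V$ of Ref.~\cite{IHV} with the opposite sign.

In both strategies of Ref.~\cite{IHV}, the forward process starts in $G(H_0)$, sweeps up to $H_1$ and then jumps to $G(H_1)$ at fixed field. The reverse process starts in $G(H_1)$, sweeps down and jumps to $G(H_0)$. The first strategy has $H_0=-\infty$ and uses $W$. The second has $H_0$ finite and uses $\Wt$. The crossing rule states that the histograms of the forward work and of minus the reverse work cross at $\langle\Delta U\rangle$ in the first case and at $\langle\Delta\Ham\rangle$ in the second.

\section{Fluctuation theorem}
\label{sec:ft}

Start from $(h,S^0)\in\Omega_{H_0}$ and sweep up to $H_1$. In this section $W$ and $\Wt$ refer to the sweep alone, without a final jump. Let the avalanches be $A_1,\dots,A_n$, at fields $H_0<t_1<\dots<t_n<H_1$, and let $S^k$ be the state after $A_k$. We discard the null set of samples with an avalanche exactly at the end of a sweep.

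For $i\in A_k$ define
\begin{equation}
b_i=t_k+\sum_{j\notin A_k}J_{ij}S^k_j,\qquad h_i'=-h_i-2b_i .
\label{refl}
\end{equation}
For spins that do not flip put $h_i'=h_i$. Thus $h_i+b_i$, the field acting on spin $i$ apart from its couplings within the avalanche, changes sign. We set $\Phi(h,S^0)=(h',S^n)$. The physical sweep is performed at fixed $h$, and $h'$ is computed from it afterwards.

\begin{theorem}
\label{thm:refl}
The descending sweep that starts from $(h',S^n)$ at $H_1$ consists of the avalanches $A_n,\dots,A_1$ at the fields $t_n,\dots,t_1$. Up to null sets, $\Phi$ is a volume preserving bijection from $\Omega_{H_0}$ onto $\Omega_{H_1}$. Moreover
\begin{equation}
U(h',S^n)=U(h,S^0)+W,\qquad \Ham(h',S^n,H_1)=\Ham(h,S^0,H_0)+\Wt ,
\label{energy}
\end{equation}
the second identity being for finite $H_0$.
\end{theorem}

\pf Let $T$ agree with $S^k$ outside $A_k$, and let $\bar T$ be $T$ with the spins of $A_k$ reversed. By (\ref{refl}),
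\begin{equation}
F_i(h',\bar T,t_k)=-F_i(h,T,t_k)\qquad (i\in A_k).
\label{key}
\end{equation}

We first show that $S^k$ is stable in the sample $h'$ for $t_k<H<t_{k+1}$, where $t_0=H_0$ and $t_{n+1}=H_1$. Local fields increase with $S$ and with $H$. A spin that was up initially has $h_i'=h_i$, and its local field is at least its positive initial value. A spin that never flips up has $h_i'=h_i$, and its local field is at most its negative final value. For $i\in A_l$, Eq.~(\ref{key}) gives
\begin{align}
l\le k:\quad F_i(h',S^k,H)&\ge -F_i(h,S^{l-1},t_l)+H-t_l\ \ge\ H-t_l, \label{up}\\
l>k:\quad F_i(h',S^k,H)&\le -F_i(h,S^{l},t_l)+H-t_l\ \le\ H-t_l .
\end{align}
The last inequalities hold because a spin of $A_l$ has $F_i\le0$ before its avalanche and $F_i\ge0$ after it. This proves stability, and the same bounds give it at the endpoints $H_0$ and $H_1$.

Now let the descending sweep reach $t_k$ in the state $S^k$. By (\ref{key}), the spins of $A_k$ can be flipped down in the same order in which they were flipped up. This leads to $S^{k-1}$. There every up spin has a strictly positive local field, by (\ref{up}) and the remark on initially up spins. The avalanche is therefore exactly $A_k$.

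The descending sweep has the same $b_i$, so applying (\ref{refl}) to it returns $(h,S^0)$. The symmetry $(h,S,H)\to(-h,-S,-H)$ gives the same statement with the two directions exchanged. Hence $\Phi$ is a bijection.

Divide $\Omega_{H_0}$ into finitely many cells by fixing $S^0$, the sets $A_k$, and the spin $r_k$ that triggers each of them (the lowest index, in case of a tie). On a cell, $t_k=-h_{r_k}+{\rm const}$, so $\Phi$ is affine. Its linear part sends $h_i$ to $2h_{r_k}-h_i$ for $i\in A_k$ and fixes the other coordinates. This is an involution, so its determinant is $\pm1$, and $\Phi$ preserves volume.

Finally, carry out the reflections one avalanche at a time. At the field $t_k$, the terms of $\Ham$ that involve $A_k$ are
\[
-\sum_{i<j\in A_k}J_{ij}S_iS_j-\sum_{i\in A_k}(h_i+b_i)S_i .
\]
They do not change when $S_i$ and $h_i+b_i$ are both reversed on $A_k$. So an avalanche followed by its reflection conserves $\Ham$, and changes $U$ by $t_k\Delta M$. Summing over $k$ gives the first identity in (\ref{energy}). Subtracting $\Delta(HM)$ gives the second. \epf

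The same terms show that the energy dissipated in the physical sweep is
\begin{equation}
Q=2\sum_k\sum_{i\in A_k}(h_i+b_i)=\sum_i(h_i-h_i') .
\label{heat}
\end{equation}
The reflection thus stores the heat in the disorder. The corresponding entropy term is
\begin{equation}
\Sigma=\ln\frac{\rho(h)}{\rho(h')},\qquad\mbox{so that}\qquad
\Sigma=\frac{2}{\sigma^2}\sum_k\sum_{i\in A_k}b_i(h_i+b_i)\quad\mbox{for Gaussian fields.}
\label{Sigma}
\end{equation}
We assume that $\rho$ is positive everywhere, or else that it is constant on the interval (\ref{flat}) below, in which case $\Sigma=0$. Avalanches of a single spin have $h_i+b_i=0$ and contribute to neither $Q$ nor $\Sigma$.

Let $(E,X)$ stand for $(U,W)$ or for $(\Ham,\Wt)$. For $a=0,1$, let ${\cal A}_a\subset\Omega_{H_a}$ consist either of all stable states or of the ground states. Fix a real number $y$ for which $Z_a=\int_{{\cal A}_a}\rho\,e^{-yE}$ is finite. The forward and reverse sweeps draw their initial conditions from the densities $\rho\,e^{-yE}/Z_a$ on ${\cal A}_0$ and ${\cal A}_1$, respectively. For either sweep, set $\chi=1$ if its reflected final point lies in the set ${\cal A}_a$ at the other end, and $\chi=0$ otherwise.

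\begin{theorem}
\label{thm:crooks}
Put $Y=yX+\Sigma$ and $\Delta\Psi=-\ln(Z_1/Z_0)$. For every measurable $f\ge0$ on ${\cal A}_1$,
\begin{equation}
\langle\chi f\rangle_R=e^{\Delta\Psi}\,\langle\chi\,e^{-Y}f\circ\Phi\rangle_F .
\label{master}
\end{equation}
In particular, the distributions of $Y$ restricted to $\chi=1$ satisfy, as measures,
\begin{equation}
P_F(Y)=e^{\,Y-\Delta\Psi}\,P_R(-Y).
\label{ft}
\end{equation}
\end{theorem}

\pf By Theorem~\ref{thm:refl}, $\Phi$ maps the forward initial conditions with $\chi=1$ onto the reverse ones with $\chi=1$, and preserves volume. By (\ref{energy}), the ratio of the two initial densities at corresponding points is
\[
\frac{\rho(h)}{\rho(h')}\,e^{yX}\,\frac{Z_1}{Z_0}=e^{Y-\Delta\Psi}.
\]
A change of variables gives (\ref{master}). The reverse sweep from $\Phi(h,S^0)$ has work $-X$ and entropy term $-\Sigma$, which gives (\ref{ft}). \epf

We note three consequences.

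(i) For the ensemble of all stable states, $\chi\equiv1$ and $Z_a=\langle\sum_{S\ \rm stable}e^{-yE}\rangle$. The two full distributions of $Y$ cross at $\Delta\Psi$, and the Jarzynski equality $\langle e^{-Y}\rangle_F=Z_1/Z_0$ holds. Taking $y=0$ and $H_0=-\infty$ shows that the mean number of stable states at $H_1$ equals $\langle e^{-\Sigma}\rangle$, evaluated along the ordinary ascending branch of the hysteresis loop.

(ii) Let $\hat J=\max_i\sum_jJ_{ij}$. A spin flipping at $t_k$ has $|h_i+t_k|\le\hat J$, and the same holds for $h_i'$. Hence $\Sigma=0$ whenever $\rho$ is constant on
\begin{equation}
[-H_1-\hat J,\ -H_0+\hat J],
\label{flat}
\end{equation}
as happens for a wide enough uniform distribution. For the ensemble of all stable states, Eq.~(\ref{ft}) is then \emph{exactly} Eq.~(\ref{crooks}), with $\beta=y$ and $F=-y^{-1}\ln Z$, for either definition of work. At $y=0$ it implies that the mean number of stable states is the same at $H_0$ and $H_1$. As a check, for two spins with fields uniform on $[-R,R]$, direct counting gives $1+J^2/R^2$ for every $|H|\le R-J$.

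(iii) For the ensemble of ground states, $Z_a$ is the moment generating function of the equilibrium energy. The restricted distributions of $Y$ cross at
\[
\Delta\Psi=y\langle\Delta E\rangle+O(y^2),
\]
where $\Delta E$ is the equilibrium energy change and the expansion is at fixed $N$. This is the exact statement that replaces the crossing rule. At $y=0$ the initial conditions are those of Ref.~\cite{IHV}.

\section{Work histograms}
\label{sec:hist}

We now turn to the ordinary histograms of Ref.~\cite{IHV}, with no reweighting and no restriction on the samples. Let $X_+$ be the forward work, $X_-$ minus the reverse work, and $X_0$ the equilibrium value, $\Delta U$ or $\Delta\Ham$.

Let $e_i$ be the field at which spin $i$ flips in the ground state, and put ${\cal D}=\{i:H_0<e_i<H_1\}$. By no passing, only the spins of ${\cal D}$ flip in either process. They do so at fields $e_i^+\ge e_i$ in the forward process and $e_i^-\le e_i$ in the reverse one, final jumps included. Therefore
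\begin{equation}
X_0=\sum_i\xi(e_i),\qquad X_\pm=X_0\pm Q_\pm,\qquad Q_\pm=2\sum_{i\in{\cal D}}|e_i^\pm-e_i| .
\label{split}
\end{equation}
Here $\xi(e)=2e\,\ind[e<H_1]$ in the first strategy and $\xi(e)=|H_0-e|-|H_1-e|$ in the second. All three flip fields lie within $zJ$ of $-h_i$. So the term of site $i$ in $Q_\pm$ is at most $4zJ$. Its term in $X_0$ or $X_\pm$ is at most $\kappa_i=2|h_i|+c$ in absolute value. The letter $c$ denotes constants independent of $L$, whose values may change.

We write
\[
x_0=\frac{\langle X_0\rangle}{N},\quad q_\pm=\frac{\langle Q_\pm\rangle}{N},\quad q=q_++q_-,\quad s^2=\frac{{\rm Var}X_0}{N},\quad s_\pm^2=\frac{{\rm Var}X_\pm}{N}.
\]
The histograms have means $x_0\pm q_\pm$, a distance $q$ apart. Their crossing lies in their tails, so a central limit theorem is not enough to locate it. We need control of
\[
\Lambda(\lambda)=N^{-1}\ln\langle e^{\lambda X}\rangle .
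\]

In both regimes considered below, each sample splits into disjoint connected \emph{clusters} that evolve independently. Then $X=\sum_CX_C$, where $C$ runs over all connected sets of sites. The term $X_C$ vanishes unless $C$ is a cluster. It depends only on the fields in $\bar C$, the set $C$ together with its neighbours.

\begin{lemma}
\label{lem:cluster}
There are $\epsilon_z,c_z>0$, depending only on $z$, with the following property. Suppose that $\epsilon\le\epsilon_z$ and that, for all complex $|\lambda|<\lambda_0$ and every family of disjoint connected sets,
\begin{equation}
\Big\langle\prod_C|e^{\lambda X_C}-1|\Big\rangle\le\prod_C\epsilon^{|C|}.
\label{small}
\end{equation}
Then $\Lambda$ is analytic in this disc and $|\Lambda|\le c_z\epsilon$.
\end{lemma}

\pf Expand $e^{\lambda X}=\prod_C[1+(e^{\lambda X_C}-1)]$. Only families of disjoint sets contribute. Split each family into polymers $\gamma$, defined as its components under overlap of the sets $\bar C$. Two polymers are compatible if they have no such overlap. The average factorizes over compatible polymers, with weights $|\omega(\gamma)|\le\epsilon^{|\gamma|}$, where $|\gamma|$ is the number of sites.

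The sites of a polymer are connected by steps of length at most two. Their division into connected sets is fixed by a subset of the edges between them. Hence at most $K^n$ polymers of size $n$ contain a given site, with $K=K(z)$. For small $\epsilon$ and every polymer $\gamma_0$,
\[
\sum_{\gamma\ \text{incompatible with}\ \gamma_0}|\omega(\gamma)|e^{|\gamma|}\le(1+z^2)|\gamma_0|\sum_{n\ge1}(eK\epsilon)^n\le|\gamma_0| .
\]
Under this condition the Koteck\'y--Preiss theorem \cite{KP} states that the polymer partition function has an analytic logarithm, bounded in modulus by $\sum_\gamma|\omega(\gamma)|e^{|\gamma|}$. This sum is at most $c_z\epsilon N$. \epf

Let $p_\pm(w)$ be the probability that $X_\pm/N$ falls in the bin $[w-\delta,w+\delta]$. We allow any bin width with $\delta\to0$ and $\liminf\delta\sqrt N>0$. This includes bins that are a fixed fraction of the width of the histograms.

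\begin{lemma}
\label{lem:cross}
Fix $\lambda_0$. Suppose that for $X=X_\pm$ the function $\Lambda$ is analytic and bounded by $B$ in $|\lambda|<\lambda_0$. Suppose also that $|s_\pm^2-s^2|\le\tau$, that $s^2$ stays away from zero as $L\to\infty$, and that $\tau/s^2$ and $qB/s^4$ are sufficiently small. Then, uniformly for $w$ between the two means,
\begin{equation}
\frac1N\ln\frac{p_+(w)}{p_-(w)}=\frac{q}{s^2}\Big[w-x_0-\frac{q_+-q_-}{2}+O(r)\Big]+o(1),\qquad
r=q\Big(\frac{\tau}{s^2}+\frac{qB}{s^4}\Big),
\label{ratio}
\end{equation}
where $o(1)$ refers to $L\to\infty$.
\end{lemma}

\pf Let $X$ be one of $X_\pm$, with mean $N\mu$. Cauchy's estimates give $s^2=O(B)$, and $\Lambda'''=O(B)$ for $|\lambda|\le\lambda_0/2$. The real interval $|\lambda|\le2q/s^2$ lies in this disc, and on it $\Lambda''/s^2$ is close to one. Since $|w-\mu|\le q$, the equation $\Lambda'(\lambda)=w$ has a solution in that interval. Replacing $\Lambda$ there by its quadratic Taylor polynomial gives
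\[
I(w):=\max_\lambda\,[\lambda w-\Lambda(\lambda)]=\frac{(w-\mu)^2}{2s^2}+O\Big(\frac{\tau q^2}{s^4}+\frac{Bq^3}{s^6}\Big).
\]

Tilt the disorder measure by $e^{\lambda X-N\Lambda(\lambda)}$, with $\lambda$ the solution just found. Under the tilted measure, the logarithm of the characteristic function of $(X-Nw)/\sqrt N$ at $u$ is $-\Lambda''(\lambda)u^2/2+O(N^{-1/2})$. So the bin has tilted probability bounded away from zero. On the bin the tilting factor is $e^{NI(w)+O(N\delta)}$. Hence $N^{-1}\ln p(w)=-I(w)+o(1)$. Subtracting the expressions for $\mu=x_0+q_+$ and $\mu=x_0-q_-$ gives (\ref{ratio}). \epf

When $q$ stays away from zero as $L\to\infty$, we express (\ref{ratio}) by saying that the histograms \emph{cross at}
\begin{equation}
w^*=x_0+\tfrac12(q_+-q_-)+O(r).
\label{wstar}
\end{equation}
Between the two means, the forward histogram dominates to the right of this window and the reverse one to the left, by factors exponential in $N$. All error terms in the model parameters are uniform in large $L$.

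\section{First strategy}
\label{sec:first}

Theorem~\ref{thm:crooks} gives the exact relation between the three distributions compared in Ref.~\cite{IHV}. Sweep up from negative saturation to $H_1$, and record $W$, $Q$ and $\Sigma$. Set $\chi=1$ if the state reached is the ground state of the reflected sample $h'$ at $H_1$.

\begin{theorem}
\label{thm:recon}
For every $L$, $\sigma$ and $H_1$, and every measurable $\varphi\ge0$,
\begin{equation}
\langle\varphi(\Delta U,X_-)\rangle=\big\langle\chi\,e^{-\Sigma}\,\varphi(W+Q,\,W)\big\rangle .
\end{equation}
In particular $\langle\Delta U\rangle=\langle\chi\,e^{-\Sigma}(W+Q)\rangle$.
\end{theorem}

\pf Use (\ref{master}) with ground states and $y=0$. Then $Z_0=Z_1=1$. Every reverse sweep has $\chi=1$, because it ends at saturation. If the forward sweep has $\chi=1$, then the sample $h'$ has $X_-=W$ by Theorem~\ref{thm:refl}. Equation~(\ref{heat}) gives $U(h',S^0)=U(h,S^0)-Q$, since $S^0$ has all spins down. By (\ref{energy}), the equilibrium change in the sample $h'$ is $U(h',S^n)-U(h',S^0)=W+Q$. The last claim follows by taking positive and negative parts. \epf

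The unweighted histograms do not give $\langle\Delta U\rangle$ by their crossing. Write $\Delta u=\Delta U/N$.

\begin{theorem}
\label{thm:first}
The crossing rule fails for the first strategy, in every dimension, in both of the following regimes.

(a) At fixed $H_1/\sigma$, as $J/\sigma\to0$, the histograms cross at
\begin{equation}
w^*=\langle\Delta u\rangle-\frac{2z}{3}J^3\rho(H_1)^2+O(J^4/\sigma^3),
\label{shift1}
\end{equation}
while $q=8zJ^2\int_{-\infty}^{H_1}\rho(x)^2dx+O(J^3/\sigma^2)$.

(b) At any fixed $J,\sigma>0$, as $H_1\to-\infty$, they cross at
\begin{equation}
w^*=\langle\Delta u\rangle-\big[\tfrac12+o(1)\big]\,q ,\qquad q>0 .
\end{equation}
In both cases $p_+/p_-$, evaluated at $\langle\Delta u\rangle$, grows exponentially with $N$.
\end{theorem}

\subsection{Strong disorder}

We prove (a) in units where $\sigma=1$. For use in Sec.~\ref{sec:second}, we allow any fixed $-\infty\le H_0<H_1$ and either function $\xi$.

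\emph{Clusters.} Call an edge \emph{close} if $|h_i-h_j|\le2zJ$. The clusters are the components of the graph of close edges, including isolated sites.

Call spin $i$ \emph{free} at $H$ if $|h_i+H|\le zJ$. A spin that is not free equals $\sgn(h_i+H)$ in all three evolutions. If $i$ is free and the edge $ij$ is not close, then $j$ is not free and $S_j=\sgn(h_j-h_i)$. Now remove the edges between clusters, and replace $h_i$, for $i\in C$, by
\begin{equation}
k_i=h_i+J\sum_{j\sim i,\ j\notin C}\sgn(h_j-h_i).
\label{k}
\end{equation}
This changes neither the values of the non-free spins nor the local fields of the free ones. It changes the energy of the free spins only by a constant. So each cluster evolves as an isolated system with fields $k_i$, and we have the decomposition $X=\sum_CX_C$ of Sec.~\ref{sec:hist}. We define $Q_{\pm,C}$ in the same way. An isolated spin has no hysteresis, so $Q_{\pm,C}=0$ if $|C|=1$.

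\emph{Generating function.} Put $p=4zJ\max\rho$. Integrating over the leaves one at a time shows that all $m$ edges of a given forest are close with probability at most $p^m$. A connected set $C$ has at most $2^{z|C|}$ spanning trees. Let $g=\langle e^{2\lambda_0\kappa_i}\rangle$. The Cauchy--Schwarz inequality and $(e^u-1)^2\le e^{2u}-1$, valid for $u\ge0$, bound the left side of (\ref{small}) by
\[
\prod_C\Big[(g^{|C|}-1)\,2^{z|C|}\,p^{|C|-1}\Big]^{1/2}.
\]
Choose $\lambda_0$ so small that the factors with $|C|=1$ are below $\epsilon_z$. For small $J$ the other factors are below $\epsilon_z^{|C|}$, because $|C|-1\ge|C|/2$. Lemma~\ref{lem:cluster} gives $B=O(1)$.

\emph{Variances.} On a cluster, $|X_C|\le c|C|^2(1+|h_i|)$ for any $i\in C$. Rooting the spanning trees at such a site gives
\[
{\rm Var}X_C\le c^{|C|}J^{|C|-1},\qquad |{\rm Cov}(X_C,X_{C'})|\le c^{|C|+|C'|}J^{|C|+|C'|-2}\quad(C\ne C').
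\]
The covariance vanishes unless $\bar C$ and $\bar C'$ overlap. The number of such pairs with total size $n$ through a given site is at most $c^n$. Replacing a factor $X_C$ by $Q_{\pm,C}$ gains a factor $J$ and forces $|C|\ge2$. Summing over pairs gives $\tau=O(J^2)$.

In $s^2$, the terms that involve a set of two or more sites add up to $O(J)$. There are finitely many remaining terms per site. By dominated convergence, their sum tends to ${\rm Var}\,\xi(-h_i)>0$ as $J\to0$. So $s^2$ is bounded away from zero.

\emph{Means.} A set $C$ contributes $\langle Q_{\pm,C}\rangle\le c^{|C|}J^{|C|}$. Sets of four or more sites therefore contribute $O(J^4)$ to $q_\pm$.

For pairs and triples we use the following conditioning. Pick a site $o\in C$, the middle one if $C$ is a triple, and fix $h_o$ and the fields outside $C$. Given $h_o$, with probability $1-O(J)$ every outside neighbour has $|h_j-h_o|>4zJ$. The exceptional event contributes $O(J^{|C|+1})$ to $\langle Q_{\pm,C}\rangle$. Outside this event, $C$ is a cluster exactly when its own edges are close, and the shifts $k_i-h_i$ are then constant. In the relevant range, of size $O(J)$, the other fields of $C$ have joint density $\rho(h_o)^{|C|-1}+O(J)$.

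For a pair, put $e=-(k_1+k_2)/2$ and $a=(J-|k_1-k_2|/2)_+$. If $a=0$ there is no hysteresis. If $a>0$, the two spins flip together: at $e$ in equilibrium, at $e+a$ when ascending and at $e-a$ when descending. In that case $|h_1-h_2|\le2zJ$ holds automatically. Thus $Q_\pm=0$ unless $H_0<e<H_1$, and then
\begin{equation}
Q_+=4\min(a,H_1-e),\qquad Q_-=4\min(a,e-H_0).
\label{pair}
\end{equation}
For $0<a<J$ the area element $dk_1dk_2$ becomes $4\,da\,de$, counting both signs of $k_1-k_2$. Truncation at the ends of the sweep matters only when $-h_o$ is within $O(J)$ of an end, which contributes $O(J^3)$. There are $z/2$ edges per site and $\int_0^J4a\cdot4\,da=8J^2$. Hence
\begin{equation}
q_\pm=4zJ^2\int_{H_0}^{H_1}\rho(x)^2dx+O(J^3).
\label{qpm}
\end{equation}

In the difference $Q_+-Q_-$ for a pair, only the truncations remain. The one at $H_1$ is $-4(a-v)_+$ with $v=H_1-e>0$. It vanishes unless both fields $h_i$ are within $2zJ$ of $-H_1$. Repeat the conditioning with the number $-H_1$ in the role of $h_o$, now integrating over both fields. The exceptional event contributes $O(J^4)$, and the density is $\rho(H_1)^2+O(J)$. The contribution per edge is
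\begin{equation}
-\rho(H_1)^2\int_0^J4\,da\int_0^a4(a-v)\,dv+O(J^4)=-\frac83J^3\rho(H_1)^2+O(J^4).
\end{equation}
The truncation at $H_0$ gives the same expression with $\rho(H_0)^2$ and the opposite sign.

It remains to show that triples contribute only $O(J^4)$ to $q_+-q_-$. For $L\ge4$ a triple is a path. Samples with $-h_o$ within $O(J)$ of an end of the sweep contribute $O(J^4)$. Those with $-h_o$ further outside the sweep contribute nothing. In the remaining samples the triple performs complete sweeps. Then $D=Q_+-Q_-$ depends only on the two differences $k_i-k_o$. It is $O(J)$, and it is odd by spin reversal.

If $|k_i-k_o|>3J$ on one edge, the argument leading to (\ref{k}) applies inside $C$, where the two degrees are $1$ and $2$. It splits $C$ into a pair and a single spin, for which $D=0$. So on the support of $D$ we have $|k_i-k_o|\le3J$ on both edges. This implies $|h_i-h_o|\le3J+(2z-3)J=2zJ$, so the condition that the edges be close can be dropped. The constant part of the density then integrates to zero, since $D$ is odd. Its $O(J)$ variation contributes $O(J^4)$.

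Collecting these terms,
\begin{equation}
q_+-q_-=\frac{4z}{3}J^3\big[\rho(H_0)^2-\rho(H_1)^2\big]+O(J^4).
\label{diff}
\end{equation}
Since $B=O(1)$, $\tau=O(J^2)$ and $q=O(J^2)$, Lemma~\ref{lem:cross} applies with $r=O(J^4)$. Equations (\ref{wstar}), (\ref{qpm}) and (\ref{diff}) with $H_0=-\infty$ prove (a). \epf

\subsection{Large negative field}

We prove (b). Put $\eta=-H_1$ and $\theta=e^{-\eta^2/2\sigma^2}$. Write $f\lesssim g$ if $f\le e^{c\eta}g$ for large $\eta$, and $f\approx g$ if this holds in both directions.

Call a site \emph{active} if $h_i\ge\eta-zJ$. Inactive spins stay down in all three evolutions. The clusters are now the components of the set of active sites. Each evolves as an isolated system, with $k_i$ equal to $h_i$ minus $J$ times the number of neighbours outside the cluster.

Condition (\ref{small}) holds with $\lambda_0=1$ and $\epsilon=\langle e^{2\kappa_i}\ind[i\ {\rm active}]\rangle\lesssim\theta$. Hence $B\lesssim\theta$. Expand the variances in clusters as before. Each active site brings a factor $\lesssim\theta$, so all terms except the second moments of single-site clusters add up to $\lesssim\theta^2$ per site. Those second moments are the same for $X_0$ and $X_\pm$, and equal
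\[
[1-o(1)]\,\big\langle4(h_i-zJ)^2\,\ind[h_i>\eta+zJ]\big\rangle\approx\theta .
\]
Therefore $s^2\approx\theta$ and $\tau\lesssim\theta^2$.

Clusters of three or more sites contribute $\lesssim\theta^3$ to $q_\pm$. For a pair, $k_i=h_i-(z-1)J$, and Eq.~(\ref{pair}) applies. The variable $e$ is Gaussian with mean $(z-1)J$ and variance $\sigma^2/2$, and is independent of $a$. The conditions $a>0$ and $e<-\eta$ imply that both sites are active. Independently, their neighbours are inactive with probability $1-o(1)$. With $\pi_2={\rm Prob}(e<-\eta)\approx\theta^2$, we obtain
\begin{equation}
q_-=[2z+o(1)]\,\langle a\rangle\,\pi_2,\qquad
q_+\le2z\,\langle(-\eta-e)_+\rangle+e^{c\eta}\theta^3=O(\pi_2/\eta).
\end{equation}
Here $\langle a\rangle>0$ does not depend on $\eta$. Thus $q_+/q_-\to0$ and $q\approx\theta^2$. Lemma~\ref{lem:cross} applies with $r\lesssim q\theta=o(q)$, and (\ref{wstar}) proves (b).

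In both regimes $x_0$ lies to the right of the crossing window. The last claim of Theorem~\ref{thm:first} then follows from (\ref{ratio}). \epf

Part (a) suggests why the rule appeared to hold in simulations. At $H_1=0$ the displacement is, to leading order, a fraction $J/(6\sqrt\pi\sigma)$ of the distance between the two means. For $\sigma=4J$, a value used in Ref.~\cite{IHV}, this is about $2\%$. The figure is only indicative, since we have not shown that this $\sigma$ lies within the range of the expansion.

\section{Second strategy}
\label{sec:second}

For finite $H_0$, Theorem~\ref{thm:crooks} with ground states and $y=0$ applies directly to the second strategy. The joint distributions restricted to $\chi=1$ satisfy
\begin{equation}
P_F(\Wt,\Sigma)=e^{\Sigma}P_R(-\Wt,-\Sigma).
\end{equation}
On these samples, Eq.~(\ref{energy}) shows that $\Wt$ is exactly a difference of ground state energies. The two energies, however, belong to two different samples, $h$ at $H_0$ and $h'$ at $H_1$. For the unweighted histograms we have the following result.

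\begin{theorem}
\label{thm:second}
At fixed $H_0/\sigma<H_1/\sigma$, as $J/\sigma\to0$, the histograms of the second strategy cross at
\begin{equation}
w^*=\frac{\langle\Delta\Ham\rangle}{N}+\frac{2z}{3}J^3\big[\rho(H_0)^2-\rho(H_1)^2\big]+O(J^4/\sigma^3).
\end{equation}
The crossing rule therefore fails at strong disorder unless $H_0=-H_1$. In that case it holds exactly, for every $L$ and $\sigma$.
\end{theorem}

\pf The strong disorder estimates of Sec.~\ref{sec:first} were proved for both strategies. Inserting (\ref{diff}) into (\ref{wstar}) gives the formula. For a Gaussian, $\rho(H_0)=\rho(H_1)$ with $H_0<H_1$ only if $H_0=-H_1$. In that case the symmetry $(h,S,H)\to(-h,-S,-H)$ exchanges the two processes and preserves $\Wt$. So $X_+$ and $-X_-$ have the same distribution, and $p_+(0)=p_-(0)$. The same symmetry gives $\langle\Delta\Ham\rangle=0$. \epf

\section{Summary and conclusion}

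The Crooks theorem does extend to the $T=0$ RFIM with the disorder as the statistical ensemble. The reflection (\ref{refl}) provides the reversibility, volume conservation and energy balance that the dynamics lacks at fixed disorder. The resulting identities hold at every size and disorder strength, including at the phase transition. They determine the whole distribution of the equilibrium energy change by reweighting metastable sweeps. For locally flat disorder and the ensemble of all stable states, they reduce to the usual Crooks relation.

The crossing rule of Ref.~\cite{IHV} is false even in the absence of collective behaviour. At strong disorder it is correct through order $J^2$ and fails at order $J^3$, apart from the symmetric protocol. At any disorder strength, its error for a very negative final field is asymptotically half the distance between the mean works. In both regimes the leading error comes from two-spin avalanches that are cut short at the end of a sweep.

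These results have limits. The exact identities require microscopic information, namely $\Sigma$ and, for ground state ensembles, the test $\chi$. Like other exponential averages, they should be expected to depend on rare samples when $N$ is large. The free energy of the ensemble of all stable states is an annealed quantity. Finally, we have not located the crossing of the unweighted histograms at the critical point itself.

\end{document}
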